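\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfd}{d_{dF}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\cW}{\mathsf{W}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cD}{\mathsf{D}}

\title{Streaming Fr\'echet Distance Oracles:\\ Linear Query Time and Sharp Space Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filtser and Filtser showed that a curve in $\R^d$, given as a stream, can be summarized in $O(\frac1\eps)^{kd}\log\frac1\eps$ space so that its discrete Fr\'echet distance to any $k$-vertex curve can be $(1+\eps)$-approximated in $\tilde O(kd)$ time. We reduce the query time to the optimal $O(kd)$, which answers their open question.

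We also extend the result to the whole range of constant approximation factors $c>1$, where the space has two sharp thresholds. Below an explicit constant $c_*\approx2.391$, the optimal space is $2^{\Theta(kd)}$ (for $k\ge9$ and $d\ge2$). Above $c_*$, a deterministic streaming algorithm needs only $(2k)^{O(k)}\cdot d$ space. The space remains exponential in $k$ for every $c<3$, and drops to $O(kd)$ for every $c>3$.
\end{abstract}

\section{Introduction}
The discrete Fr\'echet distance between a curve $P$ with $m$ vertices and a curve $Q$ with $k$ vertices in $\R^d$ can be computed in $O(mkd)$ time \cite{EM94}. If $P$ is a very long trajectory that is compared with many short curves, one would like to replace it by a data structure whose size does not depend on $m$. A \emph{$c$-distance oracle} for $P$ is a structure that, given any $Q$ with $k$ vertices, returns a value between $\dfd(P,Q)$ and $c\cdot\dfd(P,Q)$.

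Driemel, Psarros and Schmidt \cite{DPS19} gave a static $(1+\eps)$-distance oracle of size independent of $m$, and a streaming one whose size depends on $\log m$. Filtser and Filtser \cite{FF20} improved both. Their main theorem is a streaming $(1+\eps)$-distance oracle with $O(\frac1\eps)^{kd}\log\frac1\eps$ space and $\tilde O(kd)$ query time. They asked whether linear query time is possible, even in the static case with $m=k$. They also observed that in the static setting a simplification of $P$ is a $(3+\eps)$-distance oracle of size $O(kd)$. Thus the exponential space disappears somewhere between the factors $1+\eps$ and $3+\eps$.

Little was known about where this happens. For $k=1$ the problem is farthest neighbor search. There Agarwal and Sharathkumar \cite{AS15} achieve the factor $\sqrt2+\eps$ in a stream with space linear in $d$, and $\sqrt2$ is the limit for polynomial space (see also \cite{HMV25}). For $d=1$, Blank \cite{Bla26} gave a static $2$-distance oracle of size $O(k)$. In the Euclidean plane, she proved conditional lower bounds on the running time for factors below $1+\sqrt2$. Exact oracles \cite{AFKR24} and dimension reduction for curves \cite{ELM26} give bounds that grow with $m$.

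\paragraph{Our results.}
We strengthen the main theorem of \cite{FF20} in two directions; see Table~\ref{tbl}. First, we obtain $O(kd)$ worst-case query time, deterministically and with the same space (Theorem~\ref{thm:linear}). This is the time needed to read the query.

Second, we find the exact approximation factor at which $d$ leaves the exponent. It is the constant $c_*\approx 2.391$ given by
\begin{equation}\label{eq:cstar}
c_*^2=\max_{\substack{a,b,s\ge0\\ a^2+b^2+s^2\le1}}\ \min\Big\{5+4s,\ \ 1+2(a+b)\big(a+\sqrt{1-b^2}\big)\Big\}.
\end{equation}
For every $c>c_*$ we give a deterministic streaming $c$-distance oracle of size $(2k)^{O(k)}d$ (Theorem~\ref{thm:dim}). To our knowledge, no oracle for general $k$ with a factor below $3$ and size polynomial in $d$ and independent of $m$ was known, even in the static setting.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
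 & Factor & Space & Query time & Comments\\ \hline\hline
Upper & $1+\eps$ & $O(\frac1\eps)^{kd}\log\frac1\eps$ & $\tilde O(kd)$ & streaming, \cite{FF20}\\
bounds & $1+\eps$ & $O(\frac1\eps)^{kd}\log\frac1\eps$ & $O(kd)$ & streaming, Theorem~\ref{thm:linear}\\
 & $c>c_*$ & $(2k)^{O(k)}d$ & $(2k)^{O(k)}d$ & streaming, Theorem~\ref{thm:dim}\\
 & $c>3$ & $O(kd)$ & $O(k^2d)$ & static, \cite{FF20}\\
 & $c>3$ & $O(kd)$ & $O(k^2d)$ & streaming, Theorem~\ref{thm:dim}\\ \hline\hline
Lower & $c<\sqrt{3/2}$ & $2^{\Omega(kd)}$ & $O(1)$ probes & \cite{DP20}\\
bounds & $c<c_*$ & $2^{\Omega(kd)}$ & any & Theorem~\ref{thm:lower}\\
 & $c<3$ & $2^{\Omega(k)}$ & any & Theorem~\ref{thm:lower}\\ \hline
\end{tabular}
\caption{Oracles whose size is independent of $m$. Hidden constants may depend on $c$.}\label{tbl}
\end{table}

\paragraph{Lower bounds.}
Driemel and Psarros \cite{DP20} proved a $2^{\Omega(kd)}$ cell-probe bound for factors below $\sqrt{3/2}$, assuming a constant number of probes. We prove this bound for all factors below $c_*$, with no restriction on the query algorithm. We also prove a $2^{\Omega(k)}$ bound for all factors below $3$ (Theorem~\ref{thm:lower}). Hence both thresholds are sharp. Between them, a factor of $\log k$ in the exponent separates our upper and lower bounds. We do not determine the first threshold for $2\le k\le8$, or the behavior at the thresholds themselves.

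\section{Preliminaries}
A curve is a sequence $P=(p_1,\dots,p_m)$ of points in $\R^d$. We write $P[i,j]$ for $(p_i,\dots,p_j)$, $\circ$ for concatenation, and $B(o,t)$ for the closed Euclidean ball with center $o$ and radius $t$. Throughout, $\eps\in(0,\frac14)$.

Our algorithms run on a real RAM with floor and square root, and their space is counted in words. A streaming algorithm reads $P$ once and must be able to answer queries after every vertex. We do not optimize the time spent per vertex.

\paragraph{The discrete Fr\'echet distance.}
A \emph{walk} along $P$ and $Q=(q_1,\dots,q_\ell)$ is a sequence of index pairs from $(1,1)$ to $(m,\ell)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. It \emph{matches} $p_i$ and $q_j$ if it contains $(i,j)$. Its cost is the largest distance between matched points, and $\dfd(P,Q)$ is the least cost of a walk. This distance satisfies the triangle inequality. Cutting and gluing walks gives the following.

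\begin{observation}\label{obs:split}
Let $P=P_1\circ\dots\circ P_n$ with nonempty parts. Then $\dfd(P,Q)\le r$ if and only if $Q$ can be split into subcurves $Q_1,\dots,Q_n$ with $\dfd(P_i,Q_i)\le r$ for all $i$. Here $Q_{i+1}$ starts either at the last vertex of $Q_i$ or immediately after it.
\end{observation}

\paragraph{Grids.}
Let $\Gamma_\gamma=\frac{\gamma}{\sqrt d}\mathbb{Z}^d$. Rounding a point to $\Gamma_\gamma$ takes $O(d)$ time and moves it by at most $\gamma/2$. We use the counting argument of \cite{FFK20}.

\begin{claim}\label{clm:grid}
Let $\Pi$ have at most $k$ vertices and let $r\ge\gamma$. There are $O(r/\gamma)^{kd}$ curves on $\Gamma_\gamma$ with at most $k$ vertices that are within distance $r$ of some prefix of $\Pi$.
\end{claim}
\begin{proof}
Assign to each vertex the first vertex of $\Pi$ matched to it. There are $2^{O(k)}$ such monotone assignments. By a volume comparison, a ball of radius $r$ contains $O(r/\gamma)^d$ grid points.
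\end{proof}

We store a set of grid points or grid curves in a trie over the integer coordinates, with a perfect hash table \cite{FKS84} at each node. The size is linear, and a look-up takes $O(1)$ worst-case time per coordinate. The hash functions can be found by exhaustive search.

\paragraph{The constant $c_*$.}
For $\sigma\in[0,1]$ let
\[
G(\sigma)=\max\Big\{1+2(a+b)\big(a+\sqrt{1-b^2}\big)\ :\ a,b\ge0,\ a^2+b^2\le1-\sigma^2\Big\}.
\]
This function is continuous and nonincreasing, with $G(0)=3+2\sqrt2>5$ and $G(1)=1$. From now on, $s\approx0.1795$ denotes the unique solution of $G(s)=5+4s$. Then \eqref{eq:cstar} reads
\[
c_*^2=G(s)=5+4s .
\]
The numerical facts that we need are verified in Appendix~\ref{app}.

\begin{claim}\label{clm:num}
We have $2.39<c_*<3$. Moreover, there are $a,b,t\ge0$ with $a^2+b^2+s^2=1$ and
\[
(t-a)^2+b^2=1,\qquad a^2+(t+b)^2=c_*^2,\qquad 5s^2+\big(t-\sqrt{1-2s^2}\big)^2\le1 .
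\]
\end{claim}

\section{Paper Overview}
All our algorithms use a reduction to a single distance scale, given in Section~\ref{sec:scale}.

\subsection*{Distance oracle: linear query time.}
Once $\dfd(P,Q)$ is known up to a constant factor, one table look-up answers the query. The logarithmic factors in \cite{FF20} come from finding this scale. We avoid them by never reading a query vertex again once it has been accepted. A simplification of $P$ determines only $O(k)$ relevant scales. An automaton reads $Q$ at the smallest of them. Whenever it gets stuck, a precomputed pointer translates everything read so far to the next scale. Each step consumes a vertex or a scale, so there are $O(k)$ steps.

\begin{theorem}\label{thm:linear}
For all $\eps\in(0,\frac14)$ and $k,d\ge1$, a deterministic streaming algorithm maintains a $(1+\eps)$-distance oracle with $O(\frac1\eps)^{kd}\log\frac1\eps$ space and $O(kd)$ worst-case query time.
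\end{theorem}

\subsection*{Distance oracle: space linear in the dimension.}
The main task is to distinguish distance at most $1$ from distance above $c$ when $P$ lies in a unit ball. In place of a grid, we confine each query vertex to a ball, and shrink these balls adaptively. If a query vertex is correlated with one of a few stored directions, it lies in a smaller ball, and we recurse. This can happen only $O(k)$ times.

The remaining queries are nearly orthogonal to all stored directions, and we handle them together. If some vertex of $P$ has a small component in the direction of each ball center, then that one vertex is close to the entire query. This gives the first term in \eqref{eq:cstar}. Otherwise, every vertex of $P$ spends part of its norm on such a component. Then a walk that is good for one query is good enough for all queries orthogonal to it. This gives the second term.

\begin{theorem}\label{thm:dim}
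For every constant $c>c_*$ and all $k,d\ge1$, a deterministic streaming algorithm maintains a $c$-distance oracle with $(2k)^{O(k)}d$ space and query time. For every constant $c>3$, $O(kd)$ space and $O(k^2d)$ query time suffice.
\end{theorem}

\subsection*{Lower bounds.}
We encode an arbitrary set of words in $P$, so that a query tests membership. For the first bound, a single query vertex carries a letter from an alphabet of size $2^{\Omega(d)}$, using the extremal configuration of \eqref{eq:cstar}. A rotation in two further coordinates keeps the curves synchronized. For the second bound, the rotation itself carries the letters.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and let $c\ge1$ be a constant. Consider a $c$-distance oracle for curves of arbitrary length. It may be static and randomized, with each answer correct with probability $\frac23$.
\begin{enumerate}
\item[(a)] If $c<c_*$ and $k\ge9$, it needs $2^{\Omega(kd)}$ bits as $kd\to\infty$.
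\item[(b)] If $c<3$, it needs $2^{\Omega(k)}$ bits as $k\to\infty$.
\end{enumerate}
\end{theorem}

\section{Reduction to a single scale}\label{sec:scale}
This section adapts known tools: the doubling simplification of \cite{DPS19}, and the idea from \cite{FF20} of restarting a structure on a short substitute for $P$.

\begin{lemma}[\cite{DPS19}]\label{lem:simp}
In $O(kd)$ space one can maintain a curve $\Pi$ with at most $k$ vertices and a nondecreasing value $L$, such that $\dfd(P,\Pi)\le L\le8\dfd(P,Q)$ for every $Q$ with $k$ vertices.
\end{lemma}
\begin{proof}
We keep a subsequence $\Pi$ of $P$ whose edges are longer than $\lambda$, with $\dfd(P,\Pi)\le L=2\lambda$. Initially $\Pi=(p_1)$ and $\lambda=0$. A new vertex is appended unless it is within $\lambda$ of the last vertex of $\Pi$.

When $\Pi$ reaches $k+1$ vertices, let $e>\lambda$ be the length of its shortest edge. Every walk along $P$ and a $k$-vertex curve matches two consecutive vertices of $\Pi$ to the same point. So it costs at least $e/2$, now and at all later times. Set $\lambda=2e$, scan $\Pi$, and delete each vertex within $\lambda$ of the last one kept. At least one vertex is deleted, and afterwards $\dfd(P,\Pi)\le2e+\lambda=2\lambda$.
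\end{proof}

A \emph{$c$-estimator at scale $r$} is a streaming structure that returns, for every query $Q$, a value $E_r(Q)\in[\dfd(P,Q),\infty]$. This value must be at most $c\cdot\dfd(P,Q)$ whenever $\dfd(P,Q)\in[r/4,r]$.

\begin{lemma}\label{lem:scale}
Suppose there are $c$-estimators at all scales, with space $S$ and query time $T$. Then there is a streaming $c(1+2\eps)$-distance oracle with space $O(S\log\frac1\eps+kd)$ and query time $O(T\log\frac1\eps+k^2d)$.
\end{lemma}
\begin{proof}
Maintain $\Pi$ and $L$, and an estimator for each power of two $r\in[L/8,8L/\eps]$. Suppose a new vertex $p$ increases $L$ from its old value $L_0$. Every scale $r$ that enters the range exceeds $8L_0/\eps$. We start its estimator on the old $\Pi$ followed by $p$. Thus the estimator at scale $r$ always describes a curve $P_r$ with $\dfd(P,P_r)\le\eps r/8$.

Given $Q$, return the minimum of $\dfd(\Pi,Q)+L$ and all the values $E_r(Q)+\eps r/8$. Each of these is at least $\delta=\dfd(P,Q)$. If $\delta\ge L/\eps$, the first is at most $(1+2\eps)\delta$. Otherwise $L/8\le\delta<L/\eps$, so the power of two $r\in[\frac32\delta,3\delta)$ is maintained. It satisfies $\dfd(P_r,Q)\in[r/4,r]$ and $\eps r/8\le\eps\delta$. Hence the answer is at most $c(1+\eps)\delta+\eps\delta$.
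\end{proof}

\section{Distance oracle: linear query time}
We first build an oracle with slow queries, and then tabulate it.

\subsection{An oracle with slow queries}
The streaming cover of \cite{FF20} is a $(1+\eps)$-estimator at scale $r$, as we now recall. Let $\gamma=\eps r/4$. Store every curve $W$ on $\Gamma_\gamma$ with at most $k$ vertices and $\dfd(P,W)\le2r$, together with this distance. All these curves are within $4r$ of any one of them, so by Claim~\ref{clm:grid} there are $O(\frac1\eps)^{kd}$. When $p$ arrives, the new list is built in order of length from the recurrence
\[
\dfd(P\circ p,W\circ w)=\max\Big\{\|p-w\|,\ \min\big\{\dfd(P,W),\ \dfd(P,W\circ w),\ \dfd(P\circ p,W)\big\}\Big\}.
\]
A query is rounded to $\Gamma_\gamma$. The answer is the stored distance plus $\gamma/2$, or $\infty$ if the rounded curve is not stored.

By Lemma~\ref{lem:scale}, after rescaling $\eps$, we obtain a streaming $(1+\eps)$-distance oracle $\mathcal O$ of size $O(\frac1\eps)^{kd}\log\frac1\eps$. The structures below are rebuilt from $\mathcal O$, $\Pi$ and $L$ after every vertex. For a query $Q$, write $\delta=\dfd(P,Q)$ and $\Delta=\dfd(\Pi,Q)$. By Lemma~\ref{lem:simp},
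\begin{equation}\label{eq:basic}
|\delta-\Delta|\le L\le8\delta,\qquad\text{and so}\qquad\Delta\le9\delta .
\end{equation}

\subsection{Finding the scale}
Let $D$ consist of the positive numbers among $L$ and the pairwise distances between vertices of $\Pi$. Let $\mathcal R$ be the set of powers of two in $\bigcup_{x\in D}[x/32,32x]$. The following bound is folklore.

\begin{claim}
$|\mathcal R|=O(k)$.
\end{claim}
\begin{proof}
Choose nested sets $V_i\supseteq V_{i+1}$, where $V_i$ is a maximal set of vertices of $\Pi$ with pairwise distances at least $2^i$. Suppose two vertices are at a distance in $[2^i,2^{i+1})$. Their nearest points in $V_{i-2}$ are distinct and less than $2^{i+2}$ apart, so $V_{i-2}\ne V_{i+2}$. The chain of sets changes fewer than $k$ times, so there are at most $4k$ such indices $i$.
\end{proof}

\begin{lemma}\label{lem:automaton}
There is a structure of size $2^{O(kd)}$ that, given $Q$, finds in $O(kd)$ time consecutive elements $r'<r$ of $\mathcal R\cup\{0,\infty\}$ with $r'\le\Delta\le3r$.
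\end{lemma}
\begin{proof}
For $r\in\mathcal R$, the \emph{states at scale $r$} are the following curves on $\Gamma_r$:
\begin{itemize}
\item the empty curve;
\item the curves with fewer than $k$ vertices that are within $2r$ of a prefix of $\Pi$;
\item the curves with $k$ vertices that are within $2r$ of $\Pi$.
\end{itemize}
Each state $W$ has a dictionary of the grid points $w$ for which $W\circ w$ is a state, with pointers to these states. If $r$ has a successor $r^+\ge 2r$ in $\mathcal R$, then $W$ also points to its own rounding to $\Gamma_{r^+}$. This is a state at scale $r^+$, since $2r+r^+/2\le2r^+$. Claim~\ref{clm:grid} gives the size bound.

The query algorithm starts at the empty state of the smallest scale. In state $W$ at scale $r$, it rounds the next vertex of $Q$ to a point $w\in\Gamma_r$. If $W\circ w$ is a state, it moves there and consumes the vertex. Otherwise it follows the pointer to the next scale. It stops when $Q$ is consumed, or with $r=\infty$ when the scales run out. There are at most $k+|\mathcal R|$ steps, each taking $O(d)$ time.

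At scale $r$, each vertex of $W$ is within $r$ of the corresponding vertex of $Q$. A change of scale preserves this, since $r+r^+/2\le r^+$. Therefore, if $Q$ is consumed at scale $r$, then $\Delta\le3r$. Conversely, if $\Delta\le r$, then every prefix of $Q$ is within $r$ of a prefix of $\Pi$, and no look-up at scale $r$ fails. The predecessor $r'$ of the final scale is either $0$ or a scale at which a look-up failed. Hence $r'\le\Delta$.
\end{proof}

\subsection{The oracle}
\paragraph{The data structure.}
Store $\Pi$, $L$ and the structure of Lemma~\ref{lem:automaton}. In addition, store a table for every positive $\sigma$ in
\[
\{L\}\cup\big\{2^ir\ :\ r\in\mathcal R,\ 0\le i\le\lceil\log_2\lceil1/\eps\rceil\rceil\big\}.
\]
The table of $\sigma$ lists all $k$-vertex curves $W$ on $\Gamma_{\eps\sigma}$ within distance $4\sigma$ of $\Pi$, each with the value $\mathcal O(W)$. Finally, store $\lceil\log_2n\rceil$ for $1\le n\le\lceil1/\eps\rceil$.

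\paragraph{The query algorithm.}
Find $r'$ and $r$ by Lemma~\ref{lem:automaton}. The three cases below either answer directly, or select a table $\sigma$ with
\begin{equation}\label{eq:sigma}
\Delta\le3\sigma\qquad\text{and}\qquad\sigma\le18\delta .
\end{equation}
Given such a table, round $Q$ to a curve $W$ on $\Gamma_{\eps\sigma}$. By \eqref{eq:sigma}, $W$ is in the table, and $\mathcal O(W)+\eps\sigma/2$ lies in $[\delta,(1+O(\eps))\delta]$. Return this value.

\begin{description}
\item[Case 1: $r=2r'$.] Take $\sigma=\max\{r,L\}$. Since $r\le2\Delta$, \eqref{eq:sigma} follows from \eqref{eq:basic}.
\end{description}
Otherwise, no $x\in D$ lies in $[r'/16,16r]$, because $[x/32,32x]$ would then contain a power of two strictly between $r'$ and $r$. So $L$ and each distance between vertices of $\Pi$ is either \emph{short} (at most $r'/16$) or \emph{long} (more than $16r$).
\begin{description}
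\item[Case 2: $L$ is long.] Take $\sigma=L$. Then $\Delta\le 3r\le3\sigma$ and $\sigma\le8\delta$.

\item[Case 3: $L$ is short.] Cut $\Pi$ at its long edges, and let $\Pi'$ consist of the first vertex of each piece. A sum of two short distances is not long, so by induction all distances within a piece are short. Hence $\Delta'=\dfd(\Pi',Q)$ satisfies $|\Delta'-\Delta|\le r'/16$ and $|\Delta'-\delta|\le r'/8$.

We compute $\Delta'$ by one scan, as in \cite{FF20}. If $r=\infty$, then $\Pi'$ is a single point. Otherwise $\Delta'<4r$, while all edges of $\Pi'$ are longer than $15r$. So an optimal walk matches each $q_j$ to exactly one vertex of $\Pi'$. For $j>1$, this is the nearer of the partner of $q_{j-1}$ and its successor.

If $\Delta'\ge r'/\eps$, return $\Delta'+r'/8$, which lies in $[\delta,(1+\eps)\delta]$. Otherwise take $\sigma=2^ir'$ with $i=\lceil\log_2\lceil\Delta'/r'\rceil\rceil$. Then $\max\{r',\Delta'\}\le\sigma\le2\max\{r',\Delta'\}$. Together with $\delta\ge\Delta-L\ge\frac{15}{16}r'$, this gives \eqref{eq:sigma}.
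\end{description}

\paragraph{Running time and storage space.}
Every case takes $O(kd)$ time. There are $O(k\log\frac1\eps)$ tables, each of size $O(\frac1\eps)^{kd}$ by Claim~\ref{clm:grid}. Factors polynomial in $kd$ are absorbed in the base of the exponent. Rescaling $\eps$ proves Theorem~\ref{thm:linear}.

\section{Distance oracle: space linear in the dimension}
Fix $c>c_*$. In this section hidden constants depend on $c$.

\subsection{Two geometric tools}
The first tool is the classical relaxation method \cite{MS54}. It plays the role that the blurred ball cover plays in \cite{AS15}. A \emph{chaser} with tolerance $\eta$ reads a sequence of nonempty closed convex sets of diameter at most $4$, and holds a point $y$. On the first set it moves to any point of that set. On a later set $K$, it stays if $y$ is within $\eta$ of $K$, and otherwise it moves to the nearest point of $K$.

\begin{lemma}\label{lem:chase}
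If the sets read during some time interval have a common point, the chaser makes at most $M(\eta)=1+\lfloor16/\eta^2\rfloor$ moves in that interval.
\end{lemma}
\begin{proof}
Let $y^*$ be the common point. After the first move in the interval, $\|y-y^*\|^2\le16$. Each further move is a projection, of length more than $\eta$, onto a convex set that contains $y^*$. It therefore decreases $\|y-y^*\|^2$ by more than $\eta^2$.
\end{proof}

If a chaser reads the balls $B(p_1,r),B(p_2,r),\dots$, its moves cut $P$ into \emph{segments}. Each segment lies in a ball $B(y,r+\eta)$ whose center is known when the segment begins.

The second tool transfers a match from one query vertex to another. One should think of $o+w$ as a query vertex within distance $1$ of $p$, and of $o+v$ as a query vertex in an orthogonal direction.

\begin{lemma}\label{lem:geom}
There is $\xi>0$, depending only on $c$, with the following property. Let $t\in[0,2]$, and let $p,o,u,v,w\in\R^d$ satisfy:
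\begin{itemize}
\item $\|p\|\le1$, $\|o\|\le3$, $\|u\|=1$, $\|v\|\le t$, $\|w\|\le t$, and $|\ip pu|\ge s$;
\item $\ip vw$, $\ip vu$, $\ip wu$, $\ip vo$ and $\ip wo$ are at most $\xi$ in absolute value;
\item $\|p-o\|^2+t^2-2\ip{p-o}{w}\le1+\xi$.
\end{itemize}
Then $\|p-o-v\|\le c$.
\end{lemma}
\begin{proof}
We may assume $d=5$. All variables are bounded and all conditions are closed. So by compactness it suffices to prove $\|p-o-v\|\le c_*$ when $\xi=0$. This is clear if $t=0$.

Otherwise put $a=|\ip pw|/t$ and $b=|\ip pv|/t$. The vectors $u$, $v/t$, $w/t$ are orthogonal and have norm at most $1$. Bessel's inequality, applied to $p$ and to $p-o$, gives
\[
a^2+b^2+s^2\le1\qquad\text{and}\qquad a^2+b^2\le\|p-o\|^2 .
\]
The last hypothesis gives $\|p-o\|^2+t^2\le1+2ta$. Hence $(t-a)^2+b^2\le1$, so $t\le a+\sqrt{1-b^2}$. Therefore
\[
\|p-o-v\|^2\le\|p-o\|^2+t^2+2tb\le1+2t(a+b)\le G(s)=c_*^2 .\qedhere
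\]
\end{proof}

Fix $\eta\in(0,\frac1{20}]$ with $4\eta\le\xi$ and $c_*^2+4\eta\le c^2$, and let $M=M(\eta)$.

\subsection{Curves inside a ball}
A \emph{test} for $P$ is a procedure that accepts a curve $Q$ only if $\dfd(P,Q)\le c$. Suppose $P$ is cut into parts, and each part has some tests. The \emph{concatenation} of these tests accepts $Q$ if $Q$ has a split, as in Observation~\ref{obs:split}, in which each $Q_i$ is accepted by a test of the $i$-th part. Empty parts are omitted. The concatenation is a test for $P$. Dynamic programming evaluates it with $O(k^2)$ calls to each of the given tests.

A \emph{box} is a set of curves of the form $\B=B(o_1,t_1)\times\dots\times B(o_\ell,t_\ell)$, with $1\le\ell\le k$ and all $t_j\le2$. A \emph{sub-box} is a product of one or more consecutive factors; prefixes and suffixes are special cases. The \emph{weight} of $\B$ is $\sum_j(1+\lfloor t_j^2/\eta^2\rfloor)$, which is $O(k)$.

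If $t_j\ge\eta$ and $u$ is a unit vector or zero, the \emph{child} $\B^{j,u}$ is obtained by replacing the $j$-th factor by $B\big(o_j+\eta u,(t_j^2-\eta^2)^{1/2}\big)$. Its weight is smaller by one.

For $Q\in\B$, write $q_j=o_j+v_j$. Given a symmetric set $U$ of unit vectors, we say that $Q$ is \emph{$U$-flat} if $|\ip{v_j}u|\le\eta$ for all $j$ and all $u\in U$. Expanding $\|v_j-\eta u\|^2$ gives the following.

\begin{observation}\label{obs:child}
If $Q\in\B$ is not $U$-flat, then $Q\in\B^{j,u}$ for some $j$ and some $u\in U$. If $\|v_j\|^2\le t_j^2-\eta^2$, then $Q\in\B^{j,0}$.
\end{observation}

\begin{lemma}\label{lem:core}
Let $z\in\R^d$, let $\rho\in\{1,\frac45,\frac35\}$, and let $\B$ be a box. There is a streaming structure $\A(z,\rho,\B)$, with space and query time $(2k)^{O(k)}d$, for curves $P$ contained in $B(z,\rho)$. It is a test for $P$, and it accepts every $Q\in\B$ with $\dfd(P,Q)\le1$.
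\end{lemma}

The rest of this subsection proves the lemma, by induction on $5\rho$ plus the weight of $\B$. Translate so that $z=0$. If $\rho=\frac35$, accept exactly when all query vertices have norm at most $\frac85$. This is correct because $\frac{11}5<c$. From now on $\rho\in\{1,\frac45\}$.

Let $U_0=\{\pm o_j/\|o_j\|: o_j\ne0\}$. We use three notions.
\begin{itemize}
\item A curve $Q\in\B$ is \emph{regular} if it is $U_0$-flat and $\|v_j\|^2>t_j^2-\eta^2$ for all $j$.
\item A vertex $p$ of $P$ is \emph{central} if $|\ip pu|\le s$ for all $u\in U_0$.
\item A point $q$ is \emph{covering} if $\|q\|\le c-\rho$. It is then within $c$ of every vertex of $P$.
\end{itemize}
If $Q$ is regular and $\dfd(P,Q)\le1$, then
\begin{equation}\label{eq:norms}
\|q_j\|\le2\qquad\text{and}\qquad\|o_j\|\le2+\eta\qquad\text{for all }j.
\end{equation}
The second bound follows by taking the inner product of $o_j=q_j-v_j$ with $o_j/\|o_j\|$.

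\paragraph{Tracking the regular queries.}
For a vertex $p$, let $K_j(p)$ be the set of all vectors $w$ with
\[
\|w\|\le t_j,\qquad |\ip wu|\le\eta\ \text{ for all }u\in U_0,\qquad \|p-o_j\|^2+t_j^2-2\ip{p-o_j}{w}\le1+\eta^2 .
\]
This is a ball cut by $O(k)$ half-spaces. Emptiness and nearest points can be computed by trying all sets of tight constraints. If $Q$ is regular and $\|p-q_j\|\le1$, then $v_j\in K_j(p)$.

The \emph{tracker} has threads $1,\dots,\ell$, all initially dead. A live thread $j$ owns a chaser with tolerance $\eta$, and a \emph{record} $(Y_1,\dots,Y_j)$ of lists with at most $M$ points each. The last list $Y_j$ holds the positions taken by the chaser. By convention, a thread $0$ with an empty record is alive at time $0$ only. When $p_x$ arrives, each thread $j=1,\dots,\ell$ in turn follows the first rule that applies.
\begin{enumerate}
\item If $K_j(p_x)$ is empty, the thread is dead.
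\item If thread $j-1$ is alive at time $x$ or was alive at time $x-1$, thread $j$ is alive. It copies that record and starts a new chaser on $K_j(p_x)$.
\item If thread $j$ was alive at time $x-1$, its chaser reads $K_j(p_x)$. The thread stays alive unless this causes move number $M+1$.
\item Otherwise the thread is dead.
\end{enumerate}
The \emph{alarm} goes off at the first time $x$ at which $p_x$ is central or thread $\ell$ is alive. The tracker then stops. If $p_x$ is central, let $Y=\{p_x\}$. Otherwise let $Y$ be the set of points in the record of thread $\ell$. Put $U_1=\{\pm y/\|y\|:y\in Y,\ y\ne0\}$, so that $|U_1|=O(k)$.

\begin{claim}\label{clm:alarm}
Let $Q$ be regular, and fix a walk of cost at most $1$ along $P$ and $Q$. The alarm goes off no later than the first vertex that is matched to $q_\ell$.
\end{claim}
\begin{proof}
We show the following by induction along the walk, for as long as the tracker runs. If the walk contains $(x,j)$, then thread $j$ is alive at time $x$, and every set read by its current chaser contains $v_j$.

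Since $v_j\in K_j(p_x)$, Rule~1 does not apply. If Rule~2 applies, the statement is clear. If it does not, then by induction the previous pair of the walk must be $(x-1,j)$. So Rule~3 applies, and the thread survives by Lemma~\ref{lem:chase}.
\end{proof}

\begin{claim}\label{clm:cert}
Suppose that all $\|o_j\|\le3$, and that the alarm goes off at a vertex $p_x$ that is not central. Then $\dfd(P[1,x],Q)\le c$ for every $(U_0\cup U_1)$-flat $Q\in\B$.
\end{claim}
\begin{proof}
Tracing back the applications of Rules~2 and~3 gives a walk from $(1,1)$ to $(x,\ell)$. For each of its pairs $(i,j)$, some $y\in Y_j$ is within $\eta$ of a point $w\in K_j(p_i)$. Since $\|y\|\le2$ and $\|v_j\|\le2$, flatness gives $|\ip{v_j}w|\le4\eta$. Also $|\ip{v_j}{o_j}|\le3\eta$ and $|\ip w{o_j}|\le3\eta$.

No vertex of $P[1,x]$ is central. So some $u\in U_0$ has $|\ip{p_i}u|>s$, while $|\ip{v_j}u|\le\eta$ and $|\ip wu|\le\eta$. Lemma~\ref{lem:geom} now gives $\|p_i-q_j\|\le c$.
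\end{proof}

\paragraph{The data structure.}
For every proper prefix $\B'$ of $\B$, we run $\A(0,\rho,\B')$ on the whole stream. Call these the \emph{prefix tests}. In addition we maintain three components.
\begin{description}
\item[(A)] For every child $\B^{j,u}$ with $u\in U_0\cup\{0\}$, run $\A(0,\rho,\B^{j,u})$ on the whole stream. The component accepts if one of them does.

\item[(B)] Run a chaser with tolerance $\eta$ on the balls $B(p_x,\rho-\frac14)$. Each segment lies in a ball $B(y,\rho-\frac15)$. On each segment, run $\A(y,\rho-\frac15,\B')$ for all sub-boxes $\B'$ of $\B$. Just before the segment begins, freeze a copy of the prefix tests. Keep this data only for the last $M+1$ segments.

Thus $P$ consists of a possibly empty \emph{head}, for which we hold frozen prefix tests, followed by the retained segments. The component is the concatenation of the tests of these parts.

\item[(C)] This component is present only if all $\|o_j\|\le3$. It runs the tracker, and rejects until the alarm goes off at some time $x$. From then on it holds the following tests.
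\begin{itemize}
\item For $P[1,x-1]$: a frozen copy of the prefix tests.
\item For $p_x$: accept a curve if all its vertices are within $c$ of $p_x$.
\item For $P[1,x]$, if $p_x$ is not central: accept the $(U_0\cup U_1)$-flat curves of $\B$. This is a test by Claim~\ref{clm:cert}.
\item For the \emph{tail}, that is, the part after $p_x$: the structures $\A(0,\rho,\B')$ for all suffixes $\B'$ of all children $\B^{j,u}$ with $u\in U_1$, and also the test that accepts a single covering point.
\end{itemize}
It accepts if the concatenation accepts for one of the two partitions $(P[1,x-1],\,p_x,\,\text{tail})$ and $(P[1,x],\,\text{tail})$.
\end{description}

\paragraph{The query algorithm.}
Accept if (A), (B) or (C) accepts.

\paragraph{Correctness.}
Every recursive call decreases $5\rho$ plus the weight by at least one. By induction each component is a test, and hence so is $\A(0,\rho,\B)$. Now let $Q\in\B$, and fix a walk of cost at most $1$ along $P$ and $Q$.
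\begin{description}
\item[Case 1: $Q$ is not regular.] By Observation~\ref{obs:child}, (A) accepts.

\item[Case 2: $q_\ell$ is not covering.] Every vertex $p$ matched to $q_\ell$ satisfies
\[
\Big\|p-\frac{q_\ell}2\Big\|^2=\frac{\|p\|^2+\|p-q_\ell\|^2}2-\frac{\|q_\ell\|^2}4\le\frac{\rho^2+1}2-\frac{(2.39-\rho)^2}4\le\Big(\rho-\frac14\Big)^2 .
\]
The last step uses $0.52<0.5625$ for $\rho=1$, and $0.19<0.3025$ for $\rho=\frac45$. So the balls that the chaser of (B) reads on these vertices all contain $q_\ell/2$. These vertices form a suffix of $P$, and by Lemma~\ref{lem:chase} it meets at most $M+1$ segments. Hence the head, if nonempty, is matched to a proper prefix of $Q$. Splitting $Q$ along the walk shows that (B) accepts.

\item[Case 3: $Q$ is regular and $q_\ell$ is covering.] By \eqref{eq:norms}, component (C) is present. By Claim~\ref{clm:alarm}, the alarm has gone off at some time $x$. Moreover, if $x>1$, then $P[1,x-1]$ is matched to a proper prefix of $Q$, which the frozen tests accept.

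If $Q$ is not $U_1$-flat, it lies in a child $\B^{j,u}$ with $u\in U_1$. Splitting $Q$ along the walk shows that (C) accepts.

So assume that $Q$ is $U_1$-flat. We assign the single covering point $q_\ell$ to the tail. If $p_x$ is not central, the test for $P[1,x]$ accepts all of $Q$, and we are done. If $p_x$ is central, then by \eqref{eq:norms}, for every $j$,
\[
\|p_x-q_j\|^2\le5-2\ip{p_x}{o_j}-2\ip{p_x}{v_j}\le5+2s(2+\eta)+2\eta\le c^2 .
\]
We assign to $p_x$ all vertices of $Q$ after the accepted prefix, and (C) accepts.
\end{description}

\paragraph{Running time and storage space.}
A structure stores $O(k^2)$ vectors of its own. It has $O(k^3)$ substructures, counting frozen copies, and a query calls each of them $O(k^2)$ times. The recursion has depth $O(k)$. Hence the space and the query time are $(2k)^{O(k)}d$, which proves Lemma~\ref{lem:core}.

\subsection{General curves}
We first describe a decision structure for a given radius, which we scale to $1$. Run a chaser with tolerance $\eps$ on the balls $B(p_x,1)$. If some $k$-vertex curve is within distance $1$ of $P$, then by Lemma~\ref{lem:chase} there are at most $kM(\eps)$ segments. So once this number is exceeded, we stop and reject all queries.

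Each segment lies in a known ball $B(y,1+\eps)$. Taking $1+\eps$ as the unit of length, run $\A(y,1,B(y,2)^\ell)$ on the segment, for $\ell=1,\dots,k$. These boxes contain every curve with at most $k$ vertices that is within one unit of the segment. By Observation~\ref{obs:split}, the concatenation over all segments accepts if $\dfd(P,Q)\le1$, and accepts only if $\dfd(P,Q)\le c(1+\eps)$.

To obtain an estimator at scale $r$, run this structure for all radii $r_i=r(1+\eps)^{-i}$ in $[r/4,r]$. Return $c(1+\eps)r_i$ for the smallest radius that accepts, or $\infty$ if none does. This is a $c(1+\eps)^2$-estimator. Since $c>c_*$ and $\eps$ are arbitrary constants, Lemma~\ref{lem:scale} gives the first part of Theorem~\ref{thm:dim}.

For the second part, store only the curve $Z$ of the $O(k)$ segment centers, so that $\dfd(P,Z)\le1+\eps$. Accept when $\dfd(Z,Q)\le2+\eps$. This accepts if $\dfd(P,Q)\le1$, and accepts only if $\dfd(P,Q)\le3+2\eps$. The same conversion completes the proof of Theorem~\ref{thm:dim}.

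\begin{remark}
\normalfont The gap between Theorems~\ref{thm:dim} and~\ref{thm:lower} is not caused by counting real numbers in one and bits in the other. A finished structure $\A(y,1,B(y,2)^\ell)$ evaluates a monotone formula. Its conditions place a query vertex in a ball near $y$, possibly cut by slabs of half-width $\eta$ through the center of that ball. Rounding these data to $O(\log(2d))$ bits per coordinate relative to $y$, and enlarging the sets accordingly, increases $c$ by an arbitrarily small constant.
\end{remark}

\section{Lower bounds}
We use the one-way communication bound for indexing \cite{KNR99}. It states that a randomized encoding of an arbitrary subset $X$ of an $N$-element universe needs $\Omega(N)$ bits, if each membership query is to be answered correctly with probability $\frac23$.

Both constructions place input vertices on a unit circle and query vertices on the concentric circle of radius $2$. The center is used to skip most of the input. Blank \cite{Bla26} uses this layout, together with barriers of distant pairs, in her conditional lower bound for the factor $1+\sqrt2$.

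\subsection{Factors below $c_*$: proof of Theorem~\ref{thm:lower}(a)}
Let $\zeta>0$ be a small constant depending on $c$. We may assume that $d$ is large, since for bounded $d$ the claim follows from part (b). Write $\R^d=\R^2\times\R^{d-2}$. By Hoeffding's inequality for random sign vectors, the second factor contains unit vectors $u_0,\dots,u_n$ with $n=2^{\Omega(d)}$ and $|\ip{u_i}{u_h}|\le\zeta$ for $i\ne h$.

\paragraph{The points.}
Take $a,b,t$ from Claim~\ref{clm:num}. In the first factor, define the \emph{compass points} $\cE=(2,0)$, $\cN=(0,2)$, $\cW=-\cE$ and $\cS=-\cN$. The query vertices are the origin, the compass points, and the points
\[
\cD_i=\tfrac s2\cE+tu_i .
\]
The input vertices are the halves of the compass points, and the points
\[
p_{ih}=\tfrac s2\cE+au_i-bu_h\quad(h\ne i),\qquad g_i^{XY}=-\tfrac s2(X+Y)+\sqrt{1-2s^2}\,u_i ,
\]
where $X$ and $Y$ are perpendicular compass points.

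Suppose for a moment that $\zeta=0$. Then every input vertex $p$ has norm $1$, so $\|p-X\|^2=5-2\ip pX$ for each compass point $X$. Together with Claim~\ref{clm:num}, this gives the following table. Here \emph{near} means distance at most $1$, and \emph{far} means distance at least $c_*$.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
input vertex & near & far\\ \hline
$X/2$ & $0$, $X$ & $-X$\\
$g_i^{XY}$ & $0$, $\cD_i$ & $X$, $Y$\\
$p_{ih}$ & $0$, $\cD_i$ & $\cW$, $\cD_h$\\ \hline
\end{tabular}
\end{center}
For $\zeta>0$, all squared distances change by $O(\zeta)$. Since $c<c_*$, we can choose $\zeta$ and $\alpha$ so that the listed near pairs are at distance at most $\alpha$, and the listed far pairs are at distance more than $c\alpha$.

\paragraph{The curves.}
Let $\ell=\lfloor(k-3)/6\rfloor\ge1$. For a word $y\in\{1,\dots,n\}^\ell$, the query is
\[
Q_y=(0,\cE)\circ(\cN,\cW,\cD_{y_1},\cW,\cS,\cE)\circ\dots\circ(\cN,\cW,\cD_{y_\ell},\cW,\cS,\cE)\circ(0),
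\]
padded to $k$ vertices by repeating the last one. For $0\le i\le n$, define the block
\[
T_i=\big(g_i^{\cS\cE},\,g_i^{\cW\cS}\big)\circ(p_{ih})_{h\ne i}\circ\big(g_i^{\cN\cW},\,g_i^{\cE\cN}\big).
\]
Let $P_y$ be obtained from $Q_y$ by deleting the origins, halving the compass points, and replacing each $\cD_i$ by $T_i$. Let $R$ consist of $\cW/2$ followed by $\ell$ copies of $T_0$. A set of words $\mathcal X=\{x^1,\dots,x^N\}$ is encoded by
\[
P=R\circ P_{x^1}\circ R\circ\dots\circ P_{x^N}\circ R .
\]

\paragraph{Correctness.}
If $y\in\mathcal X$, match $P_y$ to the interior of $Q_y$ and everything else to the origins. This gives $\dfd(P,Q_y)\le\alpha$.

Now let $y\notin\mathcal X$, and suppose that some walk matches no far pair. Call a position $f$ of $Q_y$ a \emph{ceiling} at a vertex $p$ of $P$ if all positions matched to $p$ are smaller than $f$. Two rules hold.
\begin{itemize}
\item If $f$ is a ceiling at a vertex, $f'\ge f$, and $q_{f'}$ is far from the next vertex, then $f'$ is a ceiling at the next vertex. Indeed, the positions matched to it form an interval that starts at or before $f$ and avoids $f'$.
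\item If $f$ is a ceiling at $p$ and $q_{f-1}$ is far from $p$, then $f-1$ is a ceiling at $p$.
\end{itemize}
Name the second position $\cE_0$. Name the compass positions of the $j$-th group $\cN_j,\cW_j,\cW_j',\cS_j,\cE_j$, in this order.

\begin{claim}\label{clm:block}
Let $1\le j\le\ell$, and suppose that $\cE_j$ is a ceiling just before a block $T_i$. Then $\cE_j$ is a ceiling at the last vertex of the block. If $i\ne y_j$, so is $\cE_{j-1}$.
\end{claim}
\begin{proof}
The ceiling drops to $\cS_j$ at $g_i^{\cS\cE}$, and to $\cW_j'$ at $g_i^{\cW\cS}$. It stays there through the points $p_{ih}$ and $g_i^{\cN\cW}$, which are all far from $\cW$. So $\cE_j$ is a ceiling at $g_i^{\cE\cN}$.

If $i\ne y_j$, the block contains $p_{iy_j}$, which is far from both $\cD_{y_j}$ and $\cW$. There the ceiling drops to $\cW_j$, and it stays through the remaining points $p_{ih}$. It then drops to $\cN_j$ at $g_i^{\cN\cW}$, and to $\cE_{j-1}$ at $g_i^{\cE\cN}$.
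\end{proof}

We show by induction that $\cE_\ell$ is a ceiling at the first vertex of each copy of $R$. For the first copy, this holds because the walk starts at position $1$ and $\cW/2$ is far from $\cE$. Given this ceiling, $\ell$ applications of Claim~\ref{clm:block} show that $\cE_0$ is a ceiling at the end of the copy.

Consider the curve $P_x$ that follows. At its first vertex $\cE/2$, the position $\cW_1$ is a ceiling. The rest of $P_x$ consists of $\ell$ groups $(\cN/2,\cW/2)\circ T_i\circ(\cW/2,\cS/2,\cE/2)$. Suppose that $\cW_j$ is a ceiling before such a group. Its first two vertices give the ceilings $\cS_j$ and $\cE_j$. After the block we have the ceiling $\cE_{j'}$, where $j'=j$ if $i=y_j$ and $j'=j-1$ otherwise. If $j'<\ell$, the last three vertices give the ceilings $\cE_{j'}$, $\cN_{j'+1}$ and $\cW_{j'+1}$.

So the index $j$ starts at $1$ and advances only on the letter $y_j$. Reaching $j'=\ell$ within $\ell$ groups would force $x=y$. Hence some $\cW_j$ is a ceiling at the end of $P_x$, and $\cE_\ell$ is a ceiling at the next vertex. This completes the induction.

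In particular, $\cE_0$ is a ceiling at the last vertex of $P$. This is impossible, because that vertex is matched to the last position of $Q_y$. Thus $\dfd(P,Q_y)>c\alpha$. A $c$-distance oracle therefore decides membership in $\mathcal X$, and needs $\Omega(n^\ell)=2^{\Omega(kd)}$ bits.

\subsection{Factors below $3$: proof of Theorem~\ref{thm:lower}(b)}
\paragraph{The curves.}
Choose an integer $h\ge2$ with $5+4\cos(\pi/h)>c^2$. For an integer $i$, let $\omega(i)=(\cos\frac{\pi i}h,\sin\frac{\pi i}h)$. A \emph{hill} of height $H$ is the sequence $0,1,\dots,H,\dots,1,0$. For $y\in\{1,2\}^\ell$, let $Z_y$ consist of hills of heights $12h,4hy_1,\dots,4hy_\ell$. Given $\mathcal X\subseteq\{1,2\}^\ell$, let $Z$ consist of a $0$ followed by all $Z_x$ with $x\in\mathcal X$. Put
\[
P=\omega(Z),\qquad Q_y=(0)\circ2\omega(Z_y)\circ(0),
\]
where $0$ in $Q_y$ is the origin. The query has $O(h\ell)$ vertices, so we may take $\ell=\Omega(k)$.

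\paragraph{Correctness.}
If $y\in\mathcal X$, then $\dfd(P,Q_y)\le1$. Conversely, suppose that $\dfd(P,Q_y)\le c$. An optimal walk restricts to a walk along a contiguous part of $Z$ and all of $Z_y$. Consider the entry of $Z$ minus the matched entry of $Z_y$. This difference changes by at most $2$ per step. By the choice of $h$, it is never congruent to $h-1$, $h$ or $h+1$ modulo $2h$. It is nonnegative when $Z_y$ is at $0$, and nonpositive when $Z_y$ is at $12h$. So it always lies strictly between $-h$ and $h$.

The peak of each hill of $Z_y$ is thus matched to an entry above $3h$ in some hill of $Z$. The two ends of the former hill are matched to entries below $h$, so the peak of the latter is visited in between. Hence the two heights differ by less than $h$, and so they are equal.

Successive hills of $Z_y$ give distinct hills of $Z$, because $Z$ falls below $h$ between them. No hill of $Z$ is skipped. Otherwise, between two successive peaks, $Z_y$ would be below $h$, then above $3h$, and then below $h$ again. So $Z$ contains consecutive hills of heights $12h,4hy_1,\dots,4hy_\ell$, which means that $y\in\mathcal X$.

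A $c$-distance oracle therefore decides membership in $\mathcal X$, and needs $\Omega(2^\ell)=2^{\Omega(k)}$ bits. This completes the proof of Theorem~\ref{thm:lower}.

\begin{thebibliography}{AFKR24}
\small
\bibitem[AFKR24]{AFKR24} B.~Aronov, T.~Farhana, M.~J. Katz, and I.~Ramesh. Discrete Fr\'echet distance oracles. arXiv:2404.04065, 2024.
\bibitem[AS15]{AS15} P.~K. Agarwal and R.~Sharathkumar. Streaming algorithms for extent problems in high dimensions. \emph{Algorithmica}, 72, 2015.
\bibitem[Bla26]{Bla26} L.~Blank. Fr\'echet distance in the imbalanced case. arXiv:2602.09551, 2026.
\bibitem[DP20]{DP20} A.~Driemel and I.~Psarros. $(2+\epsilon)$-ANN for time series under the Fr\'echet distance. arXiv:2008.09406, 2020.
\bibitem[DPS19]{DPS19} A.~Driemel, I.~Psarros, and M.~Schmidt. Sublinear data structures for short Fr\'echet queries. arXiv:1907.04420, 2019.
\bibitem[ELM26]{ELM26} M.~Ebbens, J.~Lu, and A.~Munteanu. Dimension reduction for curves: simplified and generalized. arXiv:2607.03112, 2026.
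\bibitem[EM94]{EM94} T.~Eiter and H.~Mannila. Computing discrete Fr\'echet distance. Technical Report CD-TR 94/64, TU Vienna, 1994.
\bibitem[FF20]{FF20} A.~Filtser and O.~Filtser. Static and streaming data structures for Fr\'echet distance queries. arXiv:2007.10898, 2020.
\bibitem[FFK20]{FFK20} A.~Filtser, O.~Filtser, and M.~J. Katz. Approximate nearest neighbor for curves: simple, efficient, and deterministic. In \emph{ICALP}, 2020.
\bibitem[FKS84]{FKS84} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31, 1984.
\bibitem[HMV25]{HMV25} M.~M. Halld\'orsson, N.~Matsakis, and P.~Vesel\'y. Streaming diameter of high-dimensional points. In \emph{ESA}, 2025.
\bibitem[KNR99]{KNR99} I.~Kremer, N.~Nisan, and D.~Ron. On randomized one-round communication complexity. \emph{Computational Complexity}, 8, 1999.
\bibitem[MS54]{MS54} T.~S. Motzkin and I.~J. Schoenberg. The relaxation method for linear inequalities. \emph{Canadian J. Math.}, 6, 1954.
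\end{thebibliography}

\appendix
\section{Missing proofs}\label{app}
\begin{proof}[Proof of Claim~\ref{clm:num}]
The pair $(a,b)=(0.907,0.38)$ shows that $G(0.1785)>5.715>5+4\cdot0.1785$. Hence $s>0.1785$ and $c_*>2.39$. On the other hand, $5+4s\le G(0)=3+2\sqrt2$. This gives $c_*<3$ and $s^2<0.043$.

Let $(a,b)$ attain $G(s)$, and put $\beta=\sqrt{1-b^2}$ and $t=a+\beta$. The objective increases with $a$, so $a^2+b^2+s^2=1$. By definition $(t-a)^2+b^2=1$, and therefore
\[
a^2+(t+b)^2=1+2t(a+b)=c_*^2 .
\]

Since $t(a+b)=2+2s>2$, we have $a,b>0$ and $t>1$. Along the arc $a^2+b^2=1-s^2$, the derivative of $t(a+b)$ with respect to $b$ is
\[
\frac{t}{a\beta}\big((a-b)\beta-(a+b)b\big),
\]
and it vanishes at the maximum. Thus $a>b$, and $\beta\ge a$ yields $(a-b)a\le(a+b)b$. This means $b\ge(\sqrt2-1)a$, so $a^2\le0.854(1-s^2)$.

The bounds on $s$ now give $a<0.91$, $\beta=\sqrt{a^2+s^2}<0.928$, and $\sqrt{1-2s^2}>0.956$. Hence
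\[
5s^2+\big(t-\sqrt{1-2s^2}\big)^2<0.215+0.882^2<1 .\qedhere
\]
\end{proof}

\end{document}
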